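\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GammaPI}{\Gamma^{\operatorname{PI}}}
\newcommand{\GammaPR}{\Gamma^{\operatorname{PR}}}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\VoR}{\operatorname{VoR}}
\newcommand{\VoPI}{\operatorname{VoPI}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Sig}{\mathsf{\Sigma^p_2}}
\newcommand{\NP}{\mathsf{NP}}

\title{Five Strategies Suffice:\\ A Direct Proof of $\Sig$-Completeness for the Value of Recall}
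\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{value of recall} of a decision problem is the largest factor, over all nonnegative payoffs, by which perfect recall can raise the optimal expected payoff. Berker, Anagnostides, Tewolde, Zhang, Sandholm, and Conitzer (2026) proved that comparing it with a threshold is $\Sig$-complete. Their hardness proof passes through 3-coloring with optional edges, a gap for the fractional chromatic number, and a realization of graph families by decision problems.

We give a short proof that uses no graphs. We pad each clause of a quantified formula to five literals and read the decision problem off the padded formula. One direction of the analysis counts leaves, and the other writes down five strategies. The hard instances have linear size, one chance node, and at most three player moves per play. They also show that the value of \emph{perfect information} is $\Sig$-complete under imperfect recall, which answers a question raised in the same paper.
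\end{abstract}

\section{Introduction}

How much can a decision maker lose by forgetting? The question arises whenever memory is limited, whether in an abstraction of a large game, in a team whose members cannot talk, or in an agent that must erase its records. Extensive-form decision problems~\cite{Kuhn53} make it precise, and Berker et al.~\cite{Berker25} proposed to answer it with a ratio: the optimal payoff with perfect recall divided by the optimal payoff without it.

Recently, Berker, Anagnostides, Tewolde, Zhang, Sandholm, and Conitzer~\cite{Berker26} studied the worst case of this ratio over all nonnegative payoffs. The resulting \emph{value of recall} depends only on the tree and its information sets. Their main complexity theorem says that the associated threshold problem is complete for the second level of the polynomial hierarchy. The purpose of this paper is to give a simpler proof of that theorem.

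\subsection{Our results}

\paragraph{Value of recall.} We prove the following. Apart from the bound on the number of moves, it is Theorems~1.2 and~5.10 of~\cite{Berker26}.

\begin{theorem}
\label{thm:main}
Given a decision problem $\Gamma$ with no absentmindedness and a rational $\tau>0$, it is $\Sig$-complete to decide whether the value of recall of $\Gamma$ is at least $\tau$. Hardness holds even if the root is the only chance node and the player moves at most three times in every play.
\end{theorem}

Membership is a short linear-programming argument, which we take from~\cite{Berker26}. The work lies in hardness. There, the proof first encodes a quantified formula as a 3-coloring instance with optional edges, using not-all-equal gadgets. It then lifts this to a family of graphs with a gap in the fractional chromatic number. Next, it realizes the family by a decision problem with selectors, tags, and one information set per edge. Finally, it invokes a formula for the value of recall in terms of fractional coloring.

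We replace these steps by one construction (Definition~\ref{def:construction}). Chance draws a literal occurrence of a formula. The player gives a value to its variable, and then names an occurrence in its clause. Two ideas make this work.

\begin{itemize}
\item \emph{Padding controls all payoffs at once.} We pad every clause to five literals with copies of $\neg f$, where $f$ is a new variable, and add the clause $(f)$. From one satisfying assignment we then get five forgetful strategies that together reach every leaf reached by a given strategy with recall. This bounds the ratio by $5$, whatever the payoffs are. If the formula is unsatisfiable, a count gives a ratio above $5$.
\item \emph{The existential quantifier needs no separate gadget.} Each existential variable gets a unit clause whose sign is left open. The strategy with recall picks the sign.
\end{itemize}

The only complexity result used for Theorem~\ref{thm:main} is the $\Sig$-completeness of $\exists\forall$ 3-DNF satisfiability.

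\paragraph{Value of perfect information.} In our instances, perfect recall already gives perfect information. Hence the value of perfect information of an imperfect-recall problem is also $\Sig$-complete (Corollary~\ref{cor:pi}). Its complexity is posed as a question in~\cite[Section~6]{Berker26}. The same tools also shorten the proof of the other completeness theorem of~\cite{Berker26}, that this value is $\NP$-complete under perfect recall (Theorem~\ref{thm:np}).

\paragraph{Illustrative example.} The clause $(y_1\vee y_2\vee\neg y_3)$ is padded to $(y_1\vee y_2\vee\neg y_3\vee\neg f\vee\neg f)$. Suppose that the whole formula has a satisfying assignment $\sigma_1$, and that $\sigma_1$ makes $y_1$ true. Then each of the five literals can be served by its own assignment:
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
Assignment & $\sigma_1$ & $\sigma_2$ & $\sigma_3$ & $\sigma_4$ & $\sigma_5$\\
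\midrule
Value of $f$ & $1$ & $0$ & $0$ & $0$ & $0$\\
Other variables & satisfying & all $0$ & all $0$ & all $1$ & all $1$\\
Literal served & $y_1$ & $\neg y_3$ & $\neg f$ & $y_2$ & $\neg f$\\
\bottomrule
\end{tabular}
\end{center}
The same five assignments work for every clause. Only the last row changes.

\subsection{Related work}

The closest work is~\cite{Berker26}, which contains the only earlier proof of the completeness theorem that we know of. We take from it the model, the membership argument, and the device of ending play after a wrong action. One-action nodes that turn recall into information appear there and in~\cite{Berker25}. Our Lemma~\ref{lem:bounds} is an elementary special case of the fractional-coloring characterization~\cite[Theorem~3.3]{Berker26}, and we prove it directly. That characterization and the other results of~\cite{Berker26}, on inapproximability and fixed-parameter tractability, are not needed here.

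Koller and Megiddo~\cite{KM92} encoded satisfiability under imperfect recall by letting chance draw a clause and giving each variable an information set. Choosing one literal per clause, with no two choices contradictory, is the idea of Karp's reduction to \textsc{Clique}~\cite{Karp72}. Adding a new variable to every clause as a switch is folklore. What we add is the five-strategy cover and the unit clauses with open signs. For further hardness results on imperfect recall in which the payoffs are part of the input, see~\cite{Tewolde23,LZV25}.

\section{Decision problems and information refinements}

We work in the model of~\cite{Berker26}.

\subsection{Extensive-form decision problems}

A \emph{decision problem} $\Gamma$ is an explicitly given finite rooted tree with leaf set $L$. Its internal nodes belong either to chance or to a single player. Chance moves with positive rational probabilities, and $p(\ell)$ is the product of these probabilities along the path to the leaf $\ell$. The player's nodes are grouped into \emph{information sets}, and nodes in one set offer the same actions. We always assume \emph{no absentmindedness}: no path from the root meets an information set twice.

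A (pure) \emph{strategy} $\pi$ fixes an action at each information set. It \emph{reaches} a leaf if it agrees with all player moves on the path to that leaf, and $L(\pi)$ is the set of leaves it reaches. For payoffs $v\in\mathbb{R}_{\ge0}^L$, put
\[
u(\pi,v)=\sum_{\ell\in L(\pi)}p(\ell)v_\ell,
\qquad
V_\Gamma(v)=\max_\pi u(\pi,v).
\]
Every leaf is reached by some strategy, so $V_\Gamma(v)>0$ when $v\ne0$.

\subsection{Refinements and value ratios}

A \emph{refinement} $\hGamma$ of $\Gamma$ splits information sets and changes nothing else. We call strategies of $\Gamma$ \emph{original} and strategies of $\hGamma$ \emph{refined}. The \emph{history} of a player node lists the information sets of $\Gamma$ met on the way to it, with the actions taken there. In the refinement $\GammaPR$, two nodes of an information set stay together exactly when their histories are equal. We say that $\Gamma$ has \emph{perfect recall} if $\GammaPR=\Gamma$. In the refinement $\GammaPI$, all information sets are singletons. Both refinements can be computed in polynomial time.

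\begin{definition}[Value ratio]
For a refinement $\hGamma$ of $\Gamma$, let
\[
\VR(\hGamma/\Gamma)=\sup_{v\ge0,\ v\ne0}\frac{V_{\hGamma}(v)}{V_\Gamma(v)}.
\]
The \emph{value of recall} is $\VoR(\Gamma)=\VR(\GammaPR/\Gamma)$, and the \emph{value of perfect information} is $\VoPI(\Gamma)=\VR(\GammaPI/\Gamma)$.
\end{definition}

\section{Two bounds through counting and covering}

The following lemma is all that our reductions need to know about payoffs. Proofs are collected in Appendix~\ref{app:proofs}.

\begin{lemma}
\label{lem:bounds}
Let $\hGamma$ be a refinement of $\Gamma$, and let $k$ be a positive integer.
\begin{enumerate}
\item[(i)] \emph{(Counting.)} Suppose that some refined strategy reaches every leaf of a nonempty set $T$, while each original strategy reaches at most $k$ leaves of $T$. Then $\VR(\hGamma/\Gamma)\ge|T|/k$.
\item[(ii)] \emph{(Covering.)} Suppose that for each refined strategy $\hpi$ there are at most $k$ original strategies that together reach every leaf of $L(\hpi)$. Then $\VR(\hGamma/\Gamma)\le k$.
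\end{enumerate}
\end{lemma}

\section{Value of recall}

\subsection{\texorpdfstring{Membership in $\Sig$}{Membership in Sigma-2-p}}

As in~\cite[Proposition~5.2]{Berker26}, one guesses a refined strategy and payoffs, and tests them against every original strategy.

\begin{proposition}[Membership]
\label{prop:membership}
Given $\Gamma$, a refinement $\hGamma$, and a rational $\tau>0$, deciding whether $\VR(\hGamma/\Gamma)\ge\tau$ is in $\Sig$.
\end{proposition}

\subsection{\texorpdfstring{$\Sig$-hardness}{Sigma-2-p hardness}}

It is $\Sig$-complete to decide whether $\exists X\,\forall Y\,\Phi(X,Y)$ holds, where $\Phi$ is a DNF formula with at most three literals per term~\cite{Stockmeyer76,Wrathall76}. We may assume that $X\ne\varnothing$. Write $\psi=\neg\Phi$ as a CNF formula with at most three literals per clause. The instance is a \textsc{yes} instance exactly when $\psi(a,Y)$ is unsatisfiable for some $a\in\{0,1\}^X$.

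\paragraph{The padded formula.} Let $f$ be a new variable. For $a\in\{0,1\}^X$, form a CNF formula $F_a$ as follows. Take the clauses of $\psi$ and, for each $x\in X$, the unit clause asserting $x=a_x$. Let $m$ be the number of these clauses. Extend each of them to exactly five literals by appending copies of $\neg f$. Lastly, add the clause $(f)$. This last clause makes all the padding false, so
\begin{equation}
\label{eq:sat}
F_a\text{ is satisfiable}\quad\Longleftrightarrow\quad\psi(a,Y)\text{ is satisfiable}.
\end{equation}

The formula $F_a$ has $m+1$ clauses and $5m+1$ literal occurrences, which we call \emph{slots}. A slot $s$ has a clause $C(s)$ and a variable $z(s)$. Let $t_a(s)\in\{0,1\}$ be the value of $z(s)$ that makes its literal true in $F_a$. For each $x\in X$, the slot asserting $x=a_x$ is called \emph{free}. The formulas $F_a$ differ only in the signs of the free slots, so we regard them as having the same clauses and slots. In particular, the following construction does not depend on $a$.

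\begin{definition}[Hard instance]
\label{def:construction}
The decision problem $\Gamma$ has an information set $M_s$ for each slot, $I_z$ for each variable, and $J_C$ for each clause. It is played as follows.
\begin{enumerate}
\item Chance draws a slot $s$ uniformly.
\item The player passes through $M_s$, which is a single node with a single action.
\item At $I_{z(s)}$, the player picks $b\in\{0,1\}$. If $s$ is not free and $b$ makes its literal false, play ends at an \emph{exit leaf}.
\item Otherwise, at $J_{C(s)}$, the player picks a slot $r$ of the clause $C(s)$. Play ends at a leaf $\ell(s,b,r)$.
\end{enumerate}
\end{definition}

This problem has $O(m)$ nodes and no absentmindedness. Two nodes of one information set come either after different nodes $M_s$, or after different choices of $b$ on a free slot. Their histories therefore differ, and so $\GammaPR=\GammaPI$.

Thus a refined strategy acts independently on each branch $s$. An original strategy is a pair $(\sigma,\gamma)$, where $\sigma$ is a truth assignment and $\gamma$ picks one slot $\gamma(C)$ in each clause $C$. The next two lemmas apply the two parts of Lemma~\ref{lem:bounds}.

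\begin{lemma}
\label{lem:yes}
If some $F_a$ is unsatisfiable, then $\VoR(\Gamma)\ge5+1/m$.
\end{lemma}

Here we reward the player for satisfying the drawn literal and naming its slot. With recall, the player succeeds on all $5m+1$ slots. Without it, the player succeeds at most once per satisfied clause.

\begin{lemma}
\label{lem:no}
If every $F_a$ is satisfiable, then $\VoR(\Gamma)\le5$.
\end{lemma}

Here a refined strategy determines $a$ through its answers on the free slots. We cover its leaves using the five assignments from the illustrative example.

By~\eqref{eq:sat} and the two lemmas, $\exists X\,\forall Y\,\Phi$ holds if and only if $\VoR(\Gamma)\ge5+1/m$. Together with Proposition~\ref{prop:membership}, this proves Theorem~\ref{thm:main}.

\section{Value of perfect information}

This section is not needed for Theorem~\ref{thm:main}. Our hard instances satisfy $\GammaPR=\GammaPI$, and deleting their one-action nodes $M_s$ does not change $\VoPI$. With Proposition~\ref{prop:membership}, this gives the following.

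\begin{corollary}
\label{cor:pi}
For decision problems with no absentmindedness, deciding whether $\VoPI(\Gamma)\ge\tau$ is $\Sig$-complete. This holds even if the root is the only chance node and the player moves at most twice in every play.
\end{corollary}

Under perfect recall the problem drops to $\NP$.

\begin{theorem}[{\cite[Theorem~1.1]{Berker26}}]
\label{thm:np}
For decision problems with perfect recall, deciding whether $\VoPI(\Gamma)\ge\tau$ is $\NP$-complete.
\end{theorem}

For this theorem we keep the reduction of~\cite{Berker26} and only shorten the argument. Membership needs no cographs, and a cover replaces the estimate over arbitrary payoffs.

\section{Conclusion and future research}

The $\Sig$-hardness of the value of recall follows from padding clauses and comparing a count with a cover by five strategies. The gap in our reduction, like the one in the $\Sig$-hardness proof of~\cite{Berker26}, shrinks as the instance grows. It would be interesting to know whether constant-factor approximation is $\Sig$-hard as well. Problems with absentmindedness will need other tools, since pure strategies are no longer optimal there in general.

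\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Counting and covering}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
(i) Put $v_\ell=1/p(\ell)$ on $T$ and $v_\ell=0$ elsewhere. The payoff of a strategy is then the number of leaves of $T$ that it reaches. So $V_{\hGamma}(v)=|T|$ and $V_\Gamma(v)\le k$.

(ii) If the original strategies $\pi_i$ together reach $L(\hpi)$, then $u(\hpi,v)\le\sum_iu(\pi_i,v)\le kV_\Gamma(v)$ for every $v\ge0$. Now maximize over $\hpi$.
\end{proof}

\subsection{Value of recall}

\begin{proof}[Proof of Proposition~\ref{prop:membership}]
The ratio $V_{\hGamma}(v)/V_\Gamma(v)$ is invariant under scaling and continuous on the simplex $\Delta=\{v\ge0:\sum_\ell v_\ell=1\}$, so its supremum is attained there. Hence $\VR(\hGamma/\Gamma)\ge\tau$ if and only if, for some refined strategy $\hpi$, the polytope
\[
\{v\in\Delta:\ u(\hpi,v)\ge\tau\,u(\pi,v)\text{ for every original strategy }\pi\}
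\]
is nonempty. If it is nonempty, it has a vertex. This vertex is the unique solution of $|L|$ of the constraints taken with equality. The coefficients have polynomial bit length, so by Cramer's rule the vertex does too.

The condition is therefore equivalent to the following: there exist $\hpi$ and a rational $v\in\Delta$ of polynomial length such that $u(\hpi,v)\ge\tau\,u(\pi,v)$ for all $\pi$. This inequality can be checked in polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Let $F_a$ be unsatisfiable, and let $T$ consist of the $5m+1$ leaves $\ell(s,t_a(s),s)$, one for each slot $s$. A refined strategy can reach all of them, since it acts independently on each branch.

An original strategy $(\sigma,\gamma)$ reaches $\ell(s,t_a(s),s)$ only if $\gamma(C(s))=s$ and $\sigma(z(s))=t_a(s)$. So it reaches at most one leaf of $T$ for each clause, and none for a clause of $F_a$ that $\sigma$ falsifies. At least one of the $m+1$ clauses is falsified. Lemma~\ref{lem:bounds}(i) gives $\VoR(\Gamma)\ge(5m+1)/m$.
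\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Fix a refined strategy $\hpi$. For $x\in X$, let $a_x$ be the value that $\hpi$ picks on the branch of the free slot of $x$. With this $a$, on each branch $s$ the strategy $\hpi$ reaches either an exit leaf or a leaf $\ell(s,t_a(s),r_s)$. In the first case, put $r_s=s$.

\medskip
\noindent\emph{Five assignments.}
Let $\sigma_1$ satisfy $F_a$, so that $\sigma_1(f)=1$. Let $\sigma_2=\sigma_3$ set every variable to $0$. Let $\sigma_4=\sigma_5$ set $f$ to $0$ and every other variable to $1$.

We label the slots of each clause with distinct numbers from $\{1,\dots,5\}$, so that a slot labeled $i$ is true in $F_a$ under $\sigma_i$. First give label $1$ to a slot that is true under $\sigma_1$. This finishes the clause $(f)$. In any other clause, the chosen slot is not a copy of $\neg f$, so at most two of the remaining slots are not copies of $\neg f$. Each of these is true under both $\sigma_2$ and $\sigma_3$, or under both $\sigma_4$ and $\sigma_5$, so they can be given distinct labels. The copies of $\neg f$ are true under all of $\sigma_2,\dots,\sigma_5$, and they take the labels left over.

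\medskip
\noindent\emph{Five strategies.}
For $i=1,\dots,5$, let $\pi_i=(\sigma_i,\gamma_i)$, where $\gamma_i(C)=r_s$ for the slot $s$ of $C$ labeled $i$. If $C$ has no such slot, $\gamma_i(C)$ is arbitrary.

If $\hpi$ reaches $\ell(s,t_a(s),r_s)$ and $s$ has label $i$, then $\pi_i$ reaches the same leaf. To reach an exit leaf, a strategy only has to give one variable a prescribed value. Every variable takes both values among $\sigma_1,\dots,\sigma_5$, so each exit leaf is reached by some $\pi_i$ as well. Thus $\pi_1,\dots,\pi_5$ together reach all of $L(\hpi)$, and Lemma~\ref{lem:bounds}(ii) gives $\VoR(\Gamma)\le5$.
\end{proof}

\subsection{Value of perfect information}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Under perfect recall, $V_\Gamma(v)$ can be computed in polynomial time for rational $v$~\cite{KM92}. This computation replaces the universal quantifier in the proof of Proposition~\ref{prop:membership}, so the problem is in $\NP$.

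For hardness, let $S_1,\dots,S_q$ be nonempty sets with union $U$, and let $1\le k\le q$. Let $\OPT$ be the largest size of a union of at most $k$ of them. Deciding whether $\OPT\ge|U|$ is the $\NP$-hard problem \textsc{SetCover}~\cite{Karp72}. The decision problem from~\cite[Section~4.2]{Berker26} is as follows. Chance draws $e\in U$ uniformly. The player picks $i\in\{1,\dots,k\}$ at a single information set $I$. Chance draws a uniform $j$ with $e\in S_j$. The player picks $b\in U$ at an information set $J_{i,j}$, and play ends at the leaf $(e,i,j,b)$. This problem has perfect recall. We show that its value of perfect information is $\OPT$.

\medskip
\noindent\emph{Lower bound.}
Let $S_{j_1},\dots,S_{j_k}$ cover $\OPT$ elements. For each covered $e$, choose one $i$ with $e\in S_{j_i}$, and put the leaf $(e,i,j_i,e)$ in $T$. One refined strategy reaches all of $T$. An original strategy plays a single $i$, and a single $b$ at $J_{i,j_i}$, so it reaches at most one leaf of $T$. Apply Lemma~\ref{lem:bounds}(i).

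\medskip
\noindent\emph{Upper bound.}
Fix a refined strategy $\hpi$. Let $P_i$ be the set of elements on which it plays $i$, and let $c_i=\max_j|P_i\cap S_j|$. The sets $P_i$ are disjoint, so $\sum_ic_i\le\OPT$. For each $i$ and each $t=1,\dots,c_i$, take an original strategy that plays $i$ at $I$. At each $J_{i,j}$, let it copy the action of $\hpi$ on the $t$-th element of $P_i\cap S_j$, if there is one. These strategies together reach $L(\hpi)$. Apply Lemma~\ref{lem:bounds}(ii).
\end{proof}

\end{document}
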